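# Calibrated closed-form prediction for multifidelity Gaussian process emulators with arbitrary designs and high-dimensional outputs

Claude

*Autonomous unpublished manuscript*

## Abstract

Multifidelity emulators predict thousands of spatial outputs from a few dozen simulator runs, and decisions rest on aggregates of those outputs. McCrimmon and Ma (2026) obtained a closed-form predictive distribution for separable autoregressive cokriging when the design is nested and the inverse cross-covariances have sparse Cholesky factors. We remove both assumptions and add a coverage guarantee. For any design and any cross-covariances, we construct a pivotal multivariate $t$ predictive distribution whose cost is linear in the number of outputs and whose intervals are exact for every linear aggregate. Its level $1-\alpha$ ball in any norm misses with probability at most $2\alpha$, and the constant $2$ is optimal. An explicit change of radius lowers this bound to $\alpha$, at a relative cost that vanishes uniformly in the dimension. For nested designs we also treat the Bayesian predictive distribution without sparsity. Its balls are asymptotically valid, uniformly over dimensions, covariances and norms, when $\alpha<1/2$, and they are not when $\alpha>1/2$.

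## 1 Introduction

An expensive simulator often has cheaper and less accurate versions. The autoregressive cokriging model of Kennedy and O'Hagan (2000) combines their runs into one emulator. In the storm surge study of McCrimmon and Ma (2026), each run returns 9,284 outputs and only 60 high-fidelity runs are used for training. Risk is assessed over flood zones, so uncertainty statements should be reliable for regional averages and for many regions at once.

Closed-form prediction is available for scalar outputs (Ma, 2020) and for outputs treated as independent (Gu and Berger, 2016; Ma et al., 2022). Non-nested designs have been handled by imputing missing runs (Konomi and Karagiannis, 2021; Ma et al., 2022). An unrestricted cross-covariance with the noninformative prior of Conti and O'Hagan (2010) gives an improper posterior when outputs outnumber runs. McCrimmon and Ma therefore use a sparse Cholesky prior. Their main results, Propositions 2.1 and 2.2, give the posterior of the correlation parameters and, given those parameters, a predictive density that is a product of conditional $t$ densities. They assume a nested design and fixed scale discrepancies, and they assess coverage numerically.

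Three lines of work bear on coverage. The first is the Behrens–Fisher problem. Robinson (1976) found numerically that the Behrens–Fisher interval is conservative, and Taraldsen (2026) proved it. Taraldsen's theorem concerns estimated scalar scales. It applies to one aggregate at a time, and does not cover a region whose size depends on an estimated covariance matrix. The second is the high-dimensional bootstrap (e.g., Chernozhukov et al., 2017), which gives approximate coverage under conditions on the dimension and the shape of the region. The third is randomization. Arlot et al. (2010) combined sign flips with the triangle inequality to obtain finite-sample confidence balls with a remainder term; see Zinovev (2026) for recent work on regions built from sign-flipped residuals.

In this paper we give a closed-form predictive distribution that needs neither nesting nor sparsity (Theorem 2.2). We prove finite-sample coverage for single aggregates, for balls in every norm and for studentized simultaneous bands (Theorem 2.3). For nested designs we prove a dimension-free coverage bound for the posterior predictive distribution itself, and locate the level at which its uniform validity breaks down (Theorem 2.1). We also show that a sparse prior can have coverage near zero for the spatial mean, however many runs are available.

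Several ideas are borrowed. Our construction extends the pairing of Scheffé (1943), and resembles the addition of residual contrasts in exact tests for variance components (Öfversten, 1993). Theorem 2.3 starts from a rotation test (Langsrud, 2005). We claim no novelty for combining a randomization test with the triangle inequality. The point here is that the rotation test leads exactly to the $t$ predictive distribution.

Section 2 states the results, Section 3 gives two examples, and Section 4 discusses limitations. The proofs are in the Supplementary Material.

## 2 Statistical Methodology

### 2.1 Notation Setup

Simulator $t\in\{1,\dots,m\}$ returns $y_t(x)\in\mathbb R^N$. It is run on a set $\mathcal X_t$ of $n_t$ distinct inputs, giving an $n_t\times N$ matrix $Y_t$. The model is

$$
y_1=\delta_1,\qquad y_t=\gamma_{t-1}y_{t-1}+\delta_t,\qquad 
\delta_t\sim\mathcal{GP}\big(\beta_t^\top h_t(\cdot),\ r_t(\cdot,\cdot;\theta_t)\,\Sigma_t\big),
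\tag{2.1}
$$

with independent $\delta_t$ and strictly positive definite correlation functions $r_t$. The $\Sigma_t$ are arbitrary positive semidefinite matrices. We predict $y_m(x_0)$ at some $x_0\notin\mathcal X_m$.

As in Proposition 2.2 of McCrimmon and Ma, $\theta$ and $\gamma$ are given; Corollary 2.1 drops this assumption. Coverage refers to (2.1) with fixed, unknown $\beta_t$ and $\Sigma_t$.

Let $R_t=r_t(\mathcal X_t,\mathcal X_t)$, and let the $n_t\times q_t$ matrix $H_t=h_t(\mathcal X_t)$ have rank $q_t<n_t$. Put $k_t=n_t-q_t$ and $k=\min_t k_t$. Choose a $k_t\times n_t$ contrast matrix $C_t$ with $C_tH_t=0$ and $C_tR_tC_t^\top=I$. The universal kriging weights $\ell_t(x)\in\mathbb R^{n_t}$ are determined by

$$
H_t^\top\ell_t(x)=h_t(x),\qquad C_t\{r_t(\mathcal X_t,x)-R_t\ell_t(x)\}=0. \tag{2.2}
$$

Write $v_t$ for the corresponding kriging variance at $x_0$ under $r_t$. Note that $v_m>0$.

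A *$t$ multiplier* in $\mathbb R^j$ is $w=\xi/\chi_j$, with $\xi\sim\mathcal N(0,I_j)$ independent of the chi variable $\chi_j$. Equivalently $w=\rho\omega$, where $\omega$ is uniform on the unit sphere and $\rho^2\sim F_{j,j}$ is independent of $\omega$. In particular $\rho$ and $1/\rho$ have the same law. Multipliers are always independent of the simulators.

For $V\ge0$, put $Q_\alpha(V)=\inf\{u\ge 0:P(V>u\mid\text{data})\le\alpha\}$, and let $z_\alpha=\Phi^{-1}(1-\alpha/2)$. Throughout, $\phi$ is a fixed seminorm on $\mathbb R^N$. The choice $\phi(y)=|b^\top y|$ gives an interval for one aggregate, and $\phi(y)=\max_{b\in\mathcal B}|b^\top y|$ gives simultaneous intervals.

### 2.2 Nested Designs

#### 2.2.1 Model Formulation

Suppose $\mathcal X_1\supset\dots\supset\mathcal X_m$. Then $\Delta_t=\delta_t(\mathcal X_t)$ is observed. With $\Gamma_t=\gamma_t\cdots\gamma_{m-1}$ and $\Gamma_m=1$, define

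$$
M=\sum_t\Gamma_t\Delta_t^\top\ell_t(x_0),\qquad S_t=C_t\Delta_t,\qquad \kappa_t=\Gamma_t^2v_t. \tag{2.3}
$$

By (2.2), the error $e=y_m(x_0)-M$ is a sum of terms $e_t\sim\mathcal N(0,\kappa_t\Sigma_t)$, the rows of $S_t$ are $\mathcal N(0,\Sigma_t)$, and all these vectors are independent.

The following is standard matrix-variate algebra (Dawid, 1981). It shows that a closed form with cost linear in $N$ does not require sparsity.

**Result 2.1.** *Give $\beta_t$ flat priors and $\Sigma_t$ independent inverse Wishart priors with $\eta+N-1$ degrees of freedom and scale $\lambda I$. Then*

$$
p(\theta\mid\text{data})\propto\pi(\theta)\prod_t |R_t|^{-N/2}\,|H_t^\top R_t^{-1}H_t|^{-N/2}\,\big|I_{k_t}+S_tS_t^\top/\lambda\big|^{-(\eta+k_t+N-1)/2}.
$$

*Given $\theta$, the posterior predictive law of $y_m(x_0)$ converges, as $\eta,\lambda\downarrow0$, to the law of*

$$
M+\sum_t\sqrt{\kappa_t}\,S_t^\top w_t, \tag{2.4}
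$$

*where the $w_t\in\mathbb R^{k_t}$ are independent $t$ multipliers. This holds for every $N$.*

#### 2.2.2 Posterior Inference

For one aggregate, (2.4) is a Behrens–Fisher distribution, so its intervals are conservative by Taraldsen (2026). For a general seminorm, the credible ball misses with probability

$$
\operatorname{err}(\alpha)=P\Big\{\phi(e)>Q_\alpha\Big(\phi\big(\textstyle\sum_t\sqrt{\kappa_t}\,S_t^\top w_t\big)\Big)\Big\}.
$$

**Theorem 2.1.** *Let the design be nested.*

*(a) For $0<\alpha<1/2$ and all $m$, $N$, $\Sigma_t$ and $\phi$,*

$$
\operatorname{err}(\alpha)\le 1-\sqrt{1-2\alpha}+\frac{2}{\sqrt{1-2\alpha}}\Big(\sqrt{\frac{\pi\alpha}{k}}+\frac1k\Big).
$$

*(b) Let $\overline{\operatorname{err}}(\alpha)$ be the supremum of $\operatorname{err}(\alpha)$ over $N$, the $\Sigma_t$ and $\phi$. If $\alpha<1/2$ and $m$ is fixed, then $\overline{\operatorname{err}}(\alpha)\to\alpha$ as $k\to\infty$, uniformly over designs. If $\alpha>1/2$, then $\overline{\operatorname{err}}(\alpha)=1$ for every design.*

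Theorem 2.1 imposes no relation between $N$ and $k$. In particular, it does not require the $\Sigma_t$ to be consistently estimable.

### 2.3 Arbitrary Designs

#### 2.3.1 Model Formulation

Without nesting, the $\Delta_t$ are not observed. We instead build independent copies of the prediction error from the data.

Let $\mathcal Z=\{x_0\}\cup\bigcup_t\mathcal X_t$ and $K_t=r_t(\mathcal Z,\mathcal Z)$. Let $J_t$ be the matrix that restricts a vector on $\mathcal Z$ to $\mathcal X_t$, let $P_t$ have rows $\ell_t(z)^\top$ for $z\in\mathcal Z$, and put $E_t=I-P_tJ_t$.

Let $A_m$ be the $(k+1)\times|\mathcal Z|$ matrix whose only nonzero entry is a $1$ in the first row and in column $x_0$. For $t=m,\dots,1$, with $\gamma_0=0$, define

$$
\begin{gathered}
G_t=A_tE_tK_tE_t^\top A_t^\top,\qquad \kappa_t=\lambda_{\max}(G_t),\qquad B_tB_t^\top=\kappa_tI-G_t,\\
W_t=A_tP_t-B_tC_t,\qquad L_t=A_t-W_tJ_t,\qquad A_{t-1}=\gamma_{t-1}L_t .
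\end{gathered}\tag{2.5}
$$

Here $B_t$ is any $(k+1)\times k_t$ solution chosen without reference to the outputs. One exists because $\kappa_tI-G_t$ is positive semidefinite with rank at most $k$. Define $M\in\mathbb R^N$ and the $k\times N$ matrix $T$ by

$$
\sum_tW_tY_t=\begin{pmatrix}M^\top\\-T\end{pmatrix}.
$$

**Theorem 2.2.** *For every design, the error $e=y_m(x_0)-M$ and the $k$ rows of $T$ are independent $\mathcal N(0,\Sigma)$ vectors, where $\Sigma=\sum_t\kappa_t\Sigma_t$. If the design is nested, then $M$ and $\kappa_t$ agree with (2.3), and $T=\sum_t\sqrt{\kappa_t}\,O_tS_t$ for matrices $O_t$ with $O_tO_t^\top=I_k$.*

Our predictive distribution is the law of

$$
M+T^\top w,\qquad w=\rho\omega\ \text{ a $t$ multiplier in }\mathbb R^k. \tag{2.6}
$$

This is a single multivariate $t$ distribution with $k$ degrees of freedom and scale $T^\top T/k$. For $m=1$ it equals (2.4). For $m>1$ it is pivotal and is not the posterior given all the data.

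The recursion (2.5) does not involve $N$. Computing $M$ and $T$ takes $O(Nk\sum_tn_t)$ operations, and one draw from (2.6) takes $O(Nk)$.

#### 2.3.2 Predictive Inference

Put $\rho^*=\max(\rho,1/\rho)$, and define the ordinary and folded radii

$$
\hat u_\alpha=Q_\alpha\big(\rho\,\phi(T^\top\omega)\big),\qquad \hat u^*_\alpha=Q_\alpha\big(\rho^*\phi(T^\top\omega)\big).
$$

For studentized bands we also need the following function of $c\in[0,1)$ and $s\in[0,1]$:

$$
\Lambda(c,s)=\begin{cases}
s\sqrt{\dfrac{1+c}{1-c}}, & s^2(1+c)\le c,\\[3mm]
\sqrt{\dfrac{c^2+(1-c^2)s^2}{(1-c^2)(1-s^2)}}, & \text{otherwise.}
\end{cases}
$$

**Theorem 2.3.** *The following hold for every design, all $m$, $N$, $\beta_t$ and $\Sigma_t$, every seminorm $\phi$ and every $\alpha\in(0,1)$.*

*(a) If $b^\top\Sigma b>0$, then $\sqrt k\,b^\top e/\|Tb\|\sim t_k$. Hence the intervals from (2.6) are exact for every such aggregate.*

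*(b) $P\{\phi(e)>\hat u^*_\alpha\}\le\alpha$.*

*(c) $P\{\phi(e)>\hat u_\alpha\}\le2\alpha$. For no design can $2$ be replaced by a smaller constant valid for all $\alpha$, $N$, $\Sigma_t$ and $\phi$.*

*(d) Let $\mathcal B$ be a finite set of vectors with $b^\top\Sigma b>0$. Put $c=|\rho^2-1|/(\rho^2+1)$ and $s=\max_{b\in\mathcal B}|\omega^\top Tb|/\|Tb\|$. With probability at least $1-\alpha$,*

$$
|b^\top e|\le Q_\alpha\big(\Lambda(c,s)\big)\,\|Tb\|\qquad\text{for all }b\in\mathcal B .
$$

*(e) Let $u_\alpha$ be the upper $\alpha$ quantile of $\phi(e)$, which is the radius one would use if $\Sigma$ were known. For $0<\varepsilon<\alpha/2$, with probability at least $1-\exp(-2k\varepsilon^2)$,*

$$
\hat u_\alpha\le\hat u_\alpha^*\le u_\alpha\,\frac{z_{\alpha-2\varepsilon}}{z_\alpha}\,Q_\varepsilon(\rho^*).
$$

*In particular, for $k$ large in terms of $\alpha$ alone, $\hat u^*_\alpha\le\{1+C_\alpha\sqrt{(\log k)/k}\}\,u_\alpha$ with probability at least $1-k^{-2}$, where $C_\alpha$ depends only on $\alpha$.*

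Parts (b) and (e) say that the folded ball is valid at every sample size and is asymptotically no larger than the known-covariance ball, uniformly in the dimension. In (d), $\mathcal B$ may contain every location together with every flood zone.

The assumption that $\vartheta=(\theta,\gamma)$ is given can be removed by the device of Berger and Boos (1994), using a likelihood-ratio set as in Wasserman et al. (2020). Fix $b$ with $b^\top\Sigma_tb>0$ for all $t$. The scalar data $D=(Y_tb)_t$ have a Gaussian density $p(D\mid\vartheta,\psi)$, where $\psi=(\beta_tb,\,b^\top\Sigma_tb)_t$. Let $\bar p$ be any fixed probability density, such as a prior mixture of these densities.

**Corollary 2.1.** *Take the union of the regions in (b), or of those in (d), over all $\vartheta$ with $\sup_\psi p(D\mid\vartheta,\psi)\ge\alpha_0\,\bar p(D)$. This union contains $y_m(x_0)$ with probability at least $1-\alpha-\alpha_0$, whatever the true $\vartheta$.*

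## 3 Testbed Examples

Both examples have one fidelity level and can be analysed exactly.

### 3.1 A Weak Common Factor

Consider the sparse Cholesky prior of McCrimmon and Ma with fixed hyperparameters and fixed neighbor sets $\mathcal C_j\subset\{1,\dots,j-1\}$. Suppose that each location belongs to at most $n_*\ge1$ of these sets.

**Proposition 3.1.** *Let $\Sigma_1=I+\mathbf 1\mathbf 1^\top/(2n_*)$. As $k\to\infty$, the coverage of the equal-tailed level $1-\alpha$ interval for the spatial mean under the sparse prior converges to a limit that is at most*

$$
2\Phi\big(z_\alpha\sqrt{12n_*/N}\big)-1 .
$$

The bound tends to zero when $n_*/N\to0$, whereas the interval in Theorem 2.3(a) is exact for every $k$ and $N$. This $\Sigma_1$ lies outside the sparse class, so the proposition measures the cost of assuming sparsity.

### 3.2 Two Outputs and Two Contrasts

One might hope that Theorem 2.1(b) holds without a limit for all $\alpha<1/2$. It does not.

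**Proposition 3.2.** *Let $N=k=2$ and $\Sigma_1=I$, and let $\phi$ be the Euclidean norm. With $a=(1-\alpha)^{-2}-1$,*

$$
\operatorname{err}(\alpha)\ge\Big(\frac{2a}{2a+1+\sqrt{1+a/3}}\Big)^2 .
$$

*In particular, $\operatorname{err}(0.48)>0.481$.*

## 4 Discussion

Closed-form prediction in the separable model requires neither a nested design nor a sparse cross-covariance, and it can be calibrated at all spatial resolutions simultaneously. The guarantees assume model (2.1). They do not cover plug-in estimates of $\theta$, and the union in Corollary 2.1 may be wide.

Exactness has a price. The distribution (2.6) uses only $\min_tk_t$ degrees of freedom and depends on the choice of the $B_t$, as Scheffé's solution depends on a pairing. For designs far from nested, the $\kappa_t$ can be large. Theorem 2.3(e) compares radii about our predictor $M$, and we do not claim that $M$ is efficient for such designs.

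One natural question is not settled here: is there an absolute $\alpha_*>0$ such that the unmodified credible ball from (2.4) satisfies $\operatorname{err}(\alpha)\le\alpha$ for all $\alpha\le\alpha_*$, all $k$ and all norms? Theorem 2.1 gives this in the limit $k\to\infty$. Theorem 2.3(c) gives it within a factor of two when $m=1$. Proposition 3.2 shows that any such $\alpha_*$ is below $0.48$.

## Supplementary Material

### S.1 Tools

Let $\mu_G$ be standard Gaussian measure on a Euclidean space. We use three published inequalities.

- **Ehrhard (1983).** For convex $K$, the map $x\mapsto\Phi^{-1}\{\mu_G(K-x)\}$ is concave.
- **Cordero-Erausquelin et al. (2004).** For origin-symmetric convex $K$, the map $x\mapsto\mu_G\{\operatorname{diag}(e^{x_1},\dots,e^{x_n})K\}$ is log-concave.
- **Latała and Oleszkiewicz (1999).** If $K$ is closed, convex and origin-symmetric with $\mu_G(K)=2\Phi(z)-1$, then $\mu_G(sK)\ge2\Phi(sz)-1$ for $s\ge1$.

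By polar coordinates, $\phi(e)$ either vanishes almost surely or has a continuous distribution. In the first case the bounds involving $\phi$ are trivial, so we assume the second.

The first lemma uses the averaging argument of Hoeffding (1963).

**Lemma S.1.** *Let $S_t$ and $e_t$ be as in Section 2.2.1, and let $\omega_t$ be independent and uniform on the unit spheres of $\mathbb R^{k_t}$. Let $(\rho_t)$ be any random vector independent of all of these. Put*

$$
p(u)=P\Big\{\phi\Big(\sum_t\rho_t\sqrt{\kappa_t}\,S_t^\top\omega_t\Big)>u\ \Big|\ S_1,\dots,S_m\Big\},\qquad 
\mu(u)=P\Big\{\phi\Big(\sum_t\rho_te_t\Big)>u\Big\}.
$$

*For $0\le a\le\mu(u)$ and $\varepsilon>0$,*

$$
P\{p(u)\le a\}\le e^{-k(\sqrt{\mu(u)}-\sqrt a)^2},\qquad P\{p(u)\ge\mu(u)+\varepsilon\}\le e^{-2k\varepsilon^2}.
$$

*Proof.* For each $t$, independently draw a uniformly distributed orthonormal frame $\omega_t^{(1)},\dots,\omega_t^{(k)}$ in $\mathbb R^{k_t}$. Draw independent copies $(\rho_t^{(i)})_t$ of $(\rho_t)_t$, for $i\le k$. Let $I_i$ be the indicator of

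$$
\phi\Big(\sum_t\rho^{(i)}_t\sqrt{\kappa_t}\,S_t^\top\omega_t^{(i)}\Big)>u .
$$

Given the frames, the vectors $S_t^\top\omega_t^{(i)}$ are independent and $\mathcal N(0,\Sigma_t)$. So the $I_i$ are independent Bernoulli variables with mean $\mu(u)$.

Also $p(u)=E(k^{-1}\sum_iI_i\mid S_1,\dots,S_m)$. By Jensen's inequality, the moment generating function of $p(u)$ is at most that of a binomial proportion. The Chernoff bounds $\exp\{-k\,\mathrm{kl}(\cdot,\mu)\}$ therefore apply, where $\mathrm{kl}$ is the Bernoulli relative entropy. Finally, $\mathrm{kl}(a,\mu)$ is at least $(\sqrt a-\sqrt\mu)^2$ and at least $2(a-\mu)^2$. ∎

The second lemma is the validity of rotation tests. Let $v$ be uniform on the unit sphere of $\mathbb R^{k+1}$, and let $v^0$ be the first coordinate vector.

**Lemma S.2.** *Let $X$ have $k+1$ independent $\mathcal N(0,\Sigma)$ rows. Suppose that $f(OX,v)=f(X,O^\top v)$ for all orthogonal $O$. Then $\pi(X)=P\{f(X,v)\ge f(X,v^0)\mid X\}$ satisfies $P\{\pi(X)\le\alpha\}\le\alpha$.*

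*Proof.* Let $O$ be Haar distributed and independent of $X$. Put $G(x)=P\{f(X,v)\ge x\mid X\}$. Then $\pi(OX)=G\{f(X,O^\top v^0)\}$, and $O^\top v^0$ is uniform. Hence $P\{\pi(OX)\le\alpha\mid X\}\le\alpha$. Since $OX$ has the law of $X$, the claim follows. ∎

### S.2 Derivation of Result 2.1

Integrating out $\beta_t$ leaves the likelihood factor

$$
|R_t|^{-N/2}|H_t^\top R_t^{-1}H_t|^{-N/2}|\Sigma_t|^{-k_t/2}\exp\{-\tfrac12\operatorname{tr}(\Sigma_t^{-1}S_t^\top S_t)\}.
$$

The posterior of $\Sigma_t$ is thus inverse Wishart with $\eta+k_t+N-1$ degrees of freedom and scale $\lambda I+S_t^\top S_t$. Its normalizing constant, together with $|I+S_t^\top S_t/\lambda|=|I+S_tS_t^\top/\lambda|$, gives the first claim.

Given $\Sigma_t$ and the data, $\delta_t(x_0)\sim\mathcal N(\Delta_t^\top\ell_t(x_0),v_t\Sigma_t)$. Mixing over $\Sigma_t$ gives the law of

$$
\Delta_t^\top\ell_t(x_0)+\sqrt{v_t}\,(S_t^\top\xi+\sqrt\lambda\,\xi')/\chi_{k_t+\eta},
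$$

with independent standard normal vectors $\xi,\xi'$, independently over $t$. Use $y_m=\sum_t\Gamma_t\delta_t$ and let $\eta,\lambda\downarrow0$. ∎

### S.3 Derivation of Theorem 2.1

Write $w_t=\rho_t\omega_t$, and use $p$ and $\mu$ from Lemma S.1. The credible radius is at most $u$ exactly when $p(u)\le\alpha$.

Let $Z=(Z_1,\dots,Z_m)$ be standard normal in $\mathbb R^{mN}$. For $a\in\mathbb R^m$, let $D_a$ multiply block $t$ by $a_t$. For $u>0$, put

$$
K=\Big\{z:\phi\Big(\sum_t\sqrt{\kappa_t}\,\Sigma_t^{1/2}z_t\Big)\le u\Big\},\qquad F(a)=P(D_aZ\in K).
$$

The set $K$ is symmetric and convex. With $\rho=(\rho_t)_t$, we have $\mu(u)=1-EF(\rho)$ and $F(\mathbf 1)=P\{\phi(e)\le u\}$.

**Part (a).** The inequality of Cordero-Erausquelin et al. gives $F(\rho)F(1/\rho)\le F(\mathbf 1)^2$, with reciprocals taken coordinatewise. Since $\{1-F(\rho)\}\{1-F(1/\rho)\}\ge0$,

$$
F(\rho)+F(1/\rho)\le1+F(\mathbf 1)^2 .
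$$

The vectors $\rho$ and $1/\rho$ have the same law. Therefore

$$
\mu(u)\ge x-x^2/2,\qquad\text{where }x=P\{\phi(e)>u\}.
$$

A miss implies $p\{\phi(e)\}\le\alpha$. Condition on $e$, which is independent of the $S_t$. At $u=\phi(e)$, the quantity $x$ is uniform on $(0,1)$. Put $x_*=1-\sqrt{1-2\alpha}$. For $x\in[x_*,1]$, concavity gives

$$
x-x^2/2\ge\alpha+\tfrac12\sqrt{1-2\alpha}\,(x-x_*).
$$

Lemma S.1 and a change of variable now give

$$
\operatorname{err}(\alpha)\le x_*+\frac{2}{\sqrt{1-2\alpha}}\int_\alpha^\infty e^{-k(\sqrt y-\sqrt\alpha)^2}\,dy .
$$

The integral equals $\sqrt{\pi\alpha/k}+1/k$.

**Part (b), $\alpha<1/2$.** Fix $\varepsilon>0$ with $\alpha+3\varepsilon\le1/2$, and choose $u$ with $F(\mathbf 1)=1-\alpha-3\varepsilon$. Below, $o(1)$ denotes a term that tends to zero as $k\to\infty$ and depends only on $\alpha,\varepsilon,m,k$. We first prove

$$
EF(\rho)\le F(\mathbf 1)+\varepsilon+o(1). \tag{S.1}
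$$

The idea is to write a change of scale as a random translation, to which Ehrhard's inequality applies. Put

$$
\psi(x)=\Phi^{-1}\big\{P(\sqrt{1-\varepsilon}\,Z+x\in K)\big\}.
$$

This function is finite, and it is concave by Ehrhard's inequality. By the Neyman–Pearson lemma it is Lipschitz with constant $(1-\varepsilon)^{-1/2}$. Let $Z'$ be an independent copy of $Z$. Then $g(a)=E\psi(D_aZ')$ is concave on $\mathbb R^m$.

Fix $\rho$ with $|\rho_t^2-1|\le\varepsilon$ for all $t$, and put $a_t=(\rho_t^2-1+\varepsilon)^{1/2}$. Then $D_\rho Z$ has the law of $\sqrt{1-\varepsilon}\,Z+D_aZ'$, so $F(\rho)=E\Phi\{\psi(D_aZ')\}$. The Gaussian Poincaré inequality gives

$$
\operatorname{Var}\psi(D_aZ')\le2\varepsilon/(1-\varepsilon)\le4\varepsilon .
$$

Since $|\Phi''|\le1/4$, Taylor's formula yields

$$
|F(\rho)-\Phi\{g(a)\}|\le\varepsilon/2. \tag{S.2}
$$

Let $z=\max\{g(\sqrt\varepsilon\,\mathbf 1),0\}$. Applying (S.2) at $\rho=\mathbf 1$ and using $F(\mathbf 1)\ge1/2$ gives $\Phi(z)\le F(\mathbf 1)+\varepsilon/2$.

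Let $(d_t)$ be a supergradient of $g$ at $\sqrt\varepsilon\,\mathbf 1$. Put $\zeta_t=a_t-\sqrt\varepsilon$ if $|\rho_t^2-1|\le\varepsilon$, and $\zeta_t=0$ otherwise. Since each $\rho_t\to1$ in probability, (S.2) and concavity give

$$
EF(\rho)\le E\Phi\Big(z+\sum_td_t\zeta_t\Big)+\varepsilon/2+o(1).
$$

The density of $\sqrt{k_t}\log\rho_t$ is proportional to $\cosh^{-k_t}(x/\sqrt{k_t})$, and it converges pointwise to the standard normal density. The map

$$
x\mapsto\sqrt{k_t\varepsilon}\,\big\{(e^{2x/\sqrt{k_t}}-1+\varepsilon)^{1/2}-\sqrt\varepsilon\big\}
$$

converges to the identity in $C^1$ on compact sets. By Scheffé's lemma, $\sqrt{k_t\varepsilon}\,\zeta_t$ converges to $\mathcal N(0,1)$ in total variation.

The $\zeta_t$ are independent. So, uniformly in $(d_t)$, the sum $\sum_td_t\zeta_t$ is within $o(1)$ in total variation of a centered normal variable $V$. Because $z\ge0$,

$$
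E\Phi(z+V)=\Phi\{z/(1+\operatorname{Var}V)^{1/2}\}\le\Phi(z).
$$

This proves (S.1).

For large $k$, (S.1) gives $\mu(u)\ge\alpha+\varepsilon$. By Lemma S.1,

$$
\operatorname{err}(\alpha)\le P\{\phi(e)>u\}+P\{p(u)\le\alpha\}\le\alpha+3\varepsilon+o(1).
$$

Now let $\varepsilon\downarrow0$. For the matching lower bound, take $N=1$, $\phi=|\cdot|$, $\Sigma_m=1$ and all other $\Sigma_t=0$. The ball is then Student's interval, so $\operatorname{err}(\alpha)=\alpha$.

**Part (b), $\alpha>1/2$.** Take $\kappa_m\Sigma_m=I_N$, all other $\Sigma_t=0$, and $\phi$ Euclidean. As $N\to\infty$, we have $\|e\|^2/N\to1$ and $\kappa_mS_mS_m^\top/N\to I$ in probability. The radius divided by $\sqrt N$ therefore tends to $Q_\alpha(\rho_m)$. This limit is less than $1$, because $\rho_m$ has median $1$ and a positive density. Hence $\operatorname{err}(\alpha)\to1$. ∎

### S.4 Derivation of Theorem 2.2

Equations (2.2) say that $E_th_t(\mathcal Z)=0$ and $E_tK_tJ_t^\top C_t^\top=0$. By (2.5), $L_t=A_tE_t+B_tC_tJ_t$. Hence

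$$
L_th_t(\mathcal Z)=0,\qquad L_tK_tL_t^\top=G_t+B_tB_t^\top=\kappa_tI .
$$

So $L_t\delta_t(\mathcal Z)$ has independent $\mathcal N(0,\kappa_t\Sigma_t)$ rows.

Next, $A_t=W_tJ_t+L_t$ and (2.1) give

$$
A_ty_t(\mathcal Z)=W_tY_t+L_t\delta_t(\mathcal Z)+A_{t-1}y_{t-1}(\mathcal Z),
$$

where the last term is absent for $t=1$. Summing over $t$ yields

$$
\begin{pmatrix}e^\top\\T\end{pmatrix}=A_my_m(\mathcal Z)-\sum_tW_tY_t=\sum_tL_t\delta_t(\mathcal Z).
$$

The summands are independent, which proves the first claim.

Now let the design be nested. We show by downward induction that $A_t$ equals $\Gamma_tA_m$ plus a matrix supported on the columns in $\mathcal X_t$. This is clear for $t=m$.

Suppose it holds for $t$. Kriging interpolates, so the rows of $E_t$ indexed by $\mathcal X_t$ vanish. Thus $A_tE_t=\Gamma_tA_mE_t$ and $G_t=\operatorname{diag}(\Gamma_t^2v_t,0,\dots,0)$. It follows that $\kappa_t=\Gamma_t^2v_t$, that the first row of $B_t$ is zero, and that its other rows form $\sqrt{\kappa_t}\,O_t$ with $O_tO_t^\top=I_k$.

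The matrix $L_t-\Gamma_tA_m$ is then supported on $\mathcal X_t\subset\mathcal X_{t-1}$, which completes the induction. The first row of $L_t\delta_t(\mathcal Z)$ is $\Gamma_t\{\delta_t(x_0)-\Delta_t^\top\ell_t(x_0)\}^\top$, and the other rows form $\sqrt{\kappa_t}\,O_tS_t$. ∎

### S.5 Derivation of Theorem 2.3 and Corollary 2.1

Part (a) is immediate from Theorem 2.2.

Let $X$ be the matrix with first row $e^\top$ and remaining rows $T$. Write the uniform vector of Lemma S.2 as $v=(v_1,\sqrt{1-v_1^2}\,\omega)$. Then $(1+v_1)/2\sim\operatorname{Beta}(k/2,k/2)$, independently of $\omega$. We may therefore take $\rho^2=(1+v_1)/(1-v_1)$. With $c=|v_1|$, this gives

$$
\rho^*=\frac{\sqrt{1-c^2}}{1-c},\qquad X^\top v=v_1e+\sqrt{1-c^2}\,T^\top\omega .
$$

**Part (b).** Apply Lemma S.2 with $f(X,v)=\phi(X^\top v)$. If $\phi(X^\top v)\ge\phi(e)$, the triangle inequality gives

$$
(1-c)\,\phi(e)\le\sqrt{1-c^2}\,\phi(T^\top\omega),
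$$

that is, $\phi(e)\le\rho^*\phi(T^\top\omega)$. On the event $\phi(e)>\hat u^*_\alpha$ we thus have

$$
\pi(X)\le P\{\rho^*\phi(T^\top\omega)>\hat u^*_\alpha\mid X\}\le\alpha .
$$

By Lemma S.2, this event has probability at most $\alpha$.

**Part (c).** We may assume $\alpha<1/2$ for the bound. Since $\rho^*$ has the law of $\rho$ conditioned on $\rho\ge1$,

$$
P\{\rho^*\phi(T^\top\omega)>u\mid T\}\le2P\{\rho\,\phi(T^\top\omega)>u\mid T\}.
$$

Hence $\hat u^*_{2\alpha}\le\hat u_\alpha$, and (b) gives the bound.

Every design has $\kappa_m=v_m>0$, so we can arrange $\Sigma=I_N$. The argument at the end of Section S.3, with $T$ in place of $\sqrt{\kappa_m}\,S_m$, shows that the miss probability tends to $1$ for each $\alpha>1/2$. Letting $\alpha\downarrow1/2$ shows that the constant is at least $2$.

**Part (d).** Apply Lemma S.2 with $f(X,v)=\max_b|v^\top Xb|/\|Xb\|$. This is allowed because $\|Xb\|$ is unchanged by rotations of $X$. Put $x_b=|b^\top e|/\|Xb\|$ and $r=f(X,v^0)=\max_bx_b$. Almost surely $r<1$, and

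$$
\frac{r}{\sqrt{1-r^2}}=\max_b\frac{|b^\top e|}{\|Tb\|}.
$$

Since $\|Tb\|/\|Xb\|=\sqrt{1-x_b^2}$,

$$
\frac{|v^\top Xb|}{\|Xb\|}\le g(x_b),\qquad g(x)=cx+s\sqrt{(1-c^2)(1-x^2)} .
$$

Suppose that $f(X,v)\ge r$. Then $g(x)\ge r$ for some $x\in[0,r]$. We claim that $r/\sqrt{1-r^2}\le\Lambda(c,s)$.

The Cauchy–Schwarz inequality always gives $r^2\le c^2+(1-c^2)s^2$. This is the claim in the second case of the definition of $\Lambda$.

In the first case, define $r_0$ by $r_0/\sqrt{1-r_0^2}=\Lambda(c,s)$. Then $g(r_0)=r_0$ and $g'(r_0)=c-s^2(1+c)\in[0,1)$. By concavity,

$$
r\le g(x)\le r_0+g'(r_0)(r-r_0),
$$

so $r\le r_0$. This proves the claim. As in (b), failure of the band now implies $\pi(X)\le\alpha$.

**Part (e).** Put $u=u_\alpha z_{\alpha-2\varepsilon}/z_\alpha$. The inequality of Latała and Oleszkiewicz gives $P\{\phi(e)>u\}\le\alpha-2\varepsilon$.

Apply Lemma S.1 with one level, $S_1=T$ and $\kappa_1=\rho_1=1$. With probability at least $1-\exp(-2k\varepsilon^2)$,

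$$
P\{\phi(T^\top\omega)>u\mid T\}\le\alpha-\varepsilon .
$$

On this event a union bound gives $\hat u^*_\alpha\le u\,Q_\varepsilon(\rho^*)$. Also $\hat u_\alpha\le\hat u_\alpha^*$, because $\rho\le\rho^*$.

For the last assertion, take $\varepsilon=\sqrt{(\log k)/k}$. The spherical cap bound $P(c>x)\le2\exp\{-(k+1)x^2/2\}$ gives $Q_\varepsilon(\rho^*)=1+O(\varepsilon)$, and $z_{\alpha-2\varepsilon}/z_\alpha=1+O_\alpha(\varepsilon)$.

**Corollary 2.1.** At the true parameters, $E\{\bar p(D)/p(D\mid\vartheta,\psi)\}\le1$. By Markov's inequality, the true $\vartheta$ is omitted from the union with probability at most $\alpha_0$. Its own region misses with probability at most $\alpha$. ∎

### S.6 Derivations for the Testbed Examples

**Proposition 3.1.** Let $\tau^2,\eta,\lambda$ be the hyperparameters of the sparse prior. Write $S=S_1$, with $j$th column $S_{\cdot j}$, and put $\nu=k+\eta$. The conjugate updates are

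$$
\hat V_j=(S_{\mathcal C_j}^\top S_{\mathcal C_j}+\tau^{-2}I)^{-1},\qquad 
\hat a_j=\hat V_jS_{\mathcal C_j}^\top S_{\cdot j},\qquad 
\hat d_j=\lambda+\|S_{\cdot j}\|^2-\hat a_j^\top\hat V_j^{-1}\hat a_j .
$$

Let $\tilde e=e/\sqrt{v_1}$. In the posterior predictive law, $\tilde e_j$ given its predecessors is $t_\nu$ with location $\hat a_j^\top\tilde e_{\mathcal C_j}$ and squared scale

$$
\hat d_j\,(1+\tilde e_{\mathcal C_j}^\top\hat V_j\tilde e_{\mathcal C_j})/\nu .
$$

(Proposition 2.2 of McCrimmon and Ma prints this quadratic form with the unstandardized error. The version above is the one that conjugacy gives.)

As $k\to\infty$, $S^\top S/k\to\Sigma_1$ in probability. Hence $\hat V_j\to0$, while $\hat a_j$ and $\hat d_j/\nu$ converge to the population regression coefficients and residual variances. With $\varrho=1/(2n_*)$, these are

$$
a_{ji}=\frac{\varrho}{1+|\mathcal C_j|\varrho}\le\varrho\quad(i\in\mathcal C_j),\qquad d_j=1+\frac{\varrho}{1+|\mathcal C_j|\varrho}\le\frac32 .
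$$

Let $A=(a_{ji})$, with all other entries zero. The predictive law of $\tilde e$ converges weakly, in probability, to $\mathcal N(0,\tilde\Sigma)$, where

$$
\tilde\Sigma=(I-A)^{-1}\operatorname{diag}(d_j)(I-A)^{-\top}.
$$

The matrix $A$ is nonnegative with column sums at most $1/2$. So the entries of $\mathbf 1^\top(I-A)^{-1}$ lie in $[0,2]$, and $\mathbf 1^\top\tilde\Sigma\mathbf 1\le6N$.

The true $\tilde e$ is $\mathcal N(0,\Sigma_1)$ and independent of $S$, with $\mathbf 1^\top\Sigma_1\mathbf 1\ge N^2/(2n_*)$. The ratio of the two variances is thus at most $12n_*/N$, which gives the bound. ∎

**Proposition 3.2.** By scaling, take $\kappa_1=1$, and write $S=S_1$. For $k=2$ we have $P(\rho^2>y)=1/(1+y)$. For a positive definite $2\times2$ matrix $B$, we have $E(\omega^\top B\omega)^{-1}=|B|^{-1/2}$. Therefore

$$
1-p(u)=|I+SS^\top/u^2|^{-1/2}.
$$

Put $x=\operatorname{tr}(SS^\top)/\|e\|^2$ and $V=4|SS^\top|/\{\operatorname{tr}(SS^\top)\}^2$. The ball misses exactly when $x+Vx^2/4<a$, that is, when $x<2a/(1+\sqrt{1+aV})$.

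The variable $V$ depends only on $S/\|S\|_F$, so it is independent of $\operatorname{tr}(SS^\top)$ and of $x$. It follows that $EV=4\cdot2/24=1/3$. Also $x/(1+x)\sim\operatorname{Beta}(2,1)$. Hence

$$
\operatorname{err}(\alpha)=E\Big(\frac{2a}{2a+1+\sqrt{1+aV}}\Big)^2 .
$$

The integrand is convex in $V$, so Jensen's inequality gives the bound. At $\alpha=0.48$ we have $a=2.6982\ldots$, and the bound is $0.4817\ldots$. ∎
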